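\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\newcommand{\Cmax}{\mathcal{C}^n_{\rm max}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}

\title[Compound Poisson processes \& sparse random digraphs]{Conditional compound Poisson processes and the strong components of sparse random digraphs: large deviations and local limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
We express the law of the large strong components of the random digraph $D(n,c/n)$ through a compound Poisson process whose sum is prescribed. This gives, for every $c>0$, a large deviation principle with an explicit rate function for the sizes of all strong components. The lower tail of the largest one has a transition at an explicit density, below which the optimal configurations contain several giants. Above that density we find the probability of each individual size up to a factor $1+o(1)$. Consequences include a local limit theorem for the giant strong component whenever $c$ is bounded and $(c-1)^3n\to\infty$, moderate deviations, and the exact upper tail exponent in the critical window.

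\bigskip
\hrule
\tableofcontents
\hrule
\bigskip

\section{Introduction and main results}
The random digraph $D(n,p)$ has vertex set $[n]=\{1,\dots,n\}$, and each of its $n(n-1)$ possible arcs is present with probability $p$, independently of the others. Two vertices lie in the same \emph{strong component} if each can be reached from the other by a directed path. Our subject is the sequence
\[
\Cmax=\mathcal C^n_1\ge \mathcal C^n_2\ge\cdots
\]
of the sizes of the strong components, completed by zeros, when $np$ is of order one.

Karp~\cite{Karp} and \L uczak~\cite{Luc} located the phase transition in 1990. If $p=c/n$ with $c>1$, then with high probability
\[
\Cmax=\theta_c^2n+o(n),\qquad\text{where } 1-\theta_c=e^{-c\theta_c},\quad \theta_c\in(0,1).
\]
For $c\le1$ there is no giant, and we put $\theta_c=0$. \L uczak and Seierstad~\cite{LS} extended the law of large numbers to the range $(c-1)^3n\to\infty$. Pittel and Poole~\cite{PP} proved a central limit theorem for fixed $c>1$ by following a deletion algorithm. In the critical window, Goldschmidt and Stephenson~\cite{GoSt} found the scaling limit and Coulson~\cite{Cou} gave tail bounds. Dovgal et al.~\cite{DPRRW} computed the probability that $D(n,p)$ is acyclic, or that its nontrivial strong components are all cycles.

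Much more is known about the undirected graph $G(n,p)$. The local limit theorem for its giant goes back to Stepanov~\cite{Ste}, and Pittel and Wormald~\cite{PW} carried it down to the critical window. O'Connell~\cite{OC} proved the large deviation principle (LDP) for the largest component, and Andreis, K\"onig and Patterson~\cite{AKP} proved it for all components. Moderate deviation principles (MDPs) are due to Puhalskii~\cite{Puh} and Sun~\cite{Sun}. To our knowledge the LDP, the MDP and the local limit theorem have all remained open for the giant strong component, as has the central limit theorem when $c\to1$. We prove them here.

The starting idea is Sun's~\cite{Sun}: component sizes are treated as jumps of a compound Poisson process conditioned on its sum, and excess mass condenses into one large jump. It does not apply directly to strong components. The arcs between them must form an acyclic digraph, so their law is not a conditioned product, and the classical generating functions for this constraint~\cite{Rob,DPRRW} have alternating signs. We show that a positive product structure reappears once the large strong components are set aside.

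\subsection{Statement of the results}
For $\lambda>0$ put
\begin{equation}\label{par}
\begin{gathered}
\theta=1-e^{-\lambda},\qquad d=\lambda/\theta,\qquad \kappa=d\theta^2,\\
\gamma=d(1-\theta),\qquad \tau=d(1-\theta)^2,\qquad \psi=2\log\theta-\tau .
\end{gathered}
\end{equation}
Then $0<\tau<\gamma<1<d$, and $\lambda\mapsto\kappa$ is an increasing bijection of $(0,\infty)$. Unless we say otherwise, these quantities are regarded as functions of $\kappa$. At $\kappa=c\theta_c^2$, with $c>1$, one has $d=c$ and $\theta=\theta_c$. Define also $\Lambda(\kappa)\ge0$ by
\[
\Lambda-1+e^{-\Lambda}=\kappa .
\]
For $0\le y\le1/e$ let $T(y)\in[0,1]$ solve $Te^{-T}=y$, and let
\[
U(y)=T(y)-\frac{T(y)^2}{2}=\sum_{j\ge1}\frac{j^{j-2}}{j!}y^j,\qquad
\varphi(\kappa,y)=\int_0^\kappa\log\frac{T(ye^{-s})}{\tau(s)}\,ds .
\]
Let $\mathcal X$ be the set of sequences $\bx=(x_1\ge x_2\ge\dots\ge0)$ with $\sum_ix_i\le1$. It is compact in the product topology, which on $\mathcal X$ is also the topology of the supremum norm. Set
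\begin{gather*}
\Psi(\bx,y)=U(y)-c\log y+\sum_{i\ge1}\varphi(cx_i,y),\qquad V(\bx)=\inf_{0<y\le1/e}\Psi(\bx,y),\\
J(\bx)=1+\frac c2-\log c-\frac{V(\bx)}{c}.
\end{gather*}

\begin{theorem}\label{thm:ldp}
Suppose that $np\to c\in(0,\infty)$.
\begin{enumerate}
\item[(a)] The sequence $(\mathcal C^n_i/n)_{i\ge1}$ satisfies the LDP in $\mathcal X$ with speed $n$ and rate function $J$.
\item[(b)] The sequence $\Cmax/n$ satisfies the LDP in $[0,1]$ with speed $n$ and rate function $I$, where $I(0)=J(\mathbf 0)$ and, for $x>0$,
\[
I(x)=\min\Big\{J(\underbrace{x,\dots,x}_{r},x',0,0,\dots):\ r\ge1,\ 0\le x'\le x,\ rx+x'\le1\Big\}.
\]
The only zero of $I$ is $\theta_c^2$.
\item[(c)] For $x>0$, every minimiser of $J$ on $\{x_1=x\}$ has at least $(c-1)/\Lambda(cx)$ nonzero coordinates.
\end{enumerate}
\end{theorem}

For $c>1$ one finds $I(0)=\frac{c^2-1}{2c}-\log c$, which is also the exponential cost of being acyclic~\cite{DPRRW}. The bound in (c) exceeds one exactly when $x<x_*$, where
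\[
x_*=\frac{c-2+e^{1-c}}{c}\quad\text{if }c>1,\qquad\qquad x_*=0\quad\text{if }c\le1 .
\]
We shall see that $x_*<\theta_c^2$ for $c>1$. Above $x_*$ we can go beyond the exponential order. Given $x\in(x_*,1)$, put $\kappa=cx$, let $u_0$ be the unique solution in $(\kappa,c)$ of
\[
u-\kappa=(c-u)(1-e^{-u}),
\]
and set $a=c-u_0$, $b=ae^{-u_0}$, $\Delta=2a-b-ab$ and
\[
I_1(x)=\frac1c\Big(\kappa\log\kappa-c\log c-\kappa\psi(\kappa)+(c-\kappa)(\kappa+\log a)+a(a-b)\Big).
\]

\begin{theorem}\label{thm:sharp}
Fix $\delta>0$. Let $p=1-e^{-c/n}$, where $c=c_n\in[\delta,1/\delta]$. Let $k=k_n$ be integers such that $k/n^{1/3}\to\infty$ and $x=k/n$ satisfies $(1+\delta)x_*\le x\le1-\delta$. Then, with $\gamma$ and $\tau$ evaluated at $\kappa=cx$,
\[
\P(\Cmax=k)\sim\frac{(1-\gamma)^{3/2}(1-b)}{1-\tau}\sqrt{\frac{c}{2\pi k(1+\gamma)(1-a)\Delta}}\;e^{-nI_1(x)} .
\]
\end{theorem}

In particular $I=I_1$ on $(x_*,1)$. The parameter $c$ may approach $1$ from either side and at any speed. For $c>1$ let $\gamma_c=c(1-\theta_c)$, $\tau_c=c(1-\theta_c)^2$ and
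\[
s_c^2=\frac{\theta_c^2(1+\gamma_c)(2\gamma_c-\tau_c-\gamma_c\tau_c)}{c(1-\gamma_c)^2},
\]
so that $s_c^2\sim40(c-1)$ as $c\downarrow1$.

\begin{theorem}\label{thm:cor}
Let $p=c/n$.
\begin{enumerate}
\item[(a)] Suppose that $c=c_n$ is bounded and $(c-1)^3n\to\infty$. If $k=\theta_c^2n+\xi s_c\sqrt n$ is an integer and $\xi^2=o((c-1)^3n)$, then
\[
\P(\Cmax=k)=\frac{1+o(1)}{\sqrt{2\pi s_c^2n}}\exp\Big(-(1+o(1))\frac{\xi^2}{2}\Big).
\]
In particular, $(\Cmax-\theta_c^2n)/(s_c\sqrt n)$ is asymptotically standard Gaussian.
\item[(b)] If $c>1$ is fixed and $1\ll r_n\ll\sqrt n$, then $(\Cmax-\theta_c^2n)/(r_n\sqrt n)$ satisfies the MDP with speed $r_n^2$ and rate function $\xi\mapsto\xi^2/(2s_c^2)$.
\item[(c)] If $c=1+O(n^{-1/3})$ and $1\ll r_n\ll n^{2/3}$, then
\[
\log\P\big(\Cmax\ge r_nn^{1/3}\big)\sim-\Big(\sqrt{32/27}-1\Big)r_n^{3/2}.
\]
\end{enumerate}
\end{theorem}

\subsection{Representation of the model and condensation}
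Call \emph{block} a set of vertices which is reachable from one of its members and contains no large strong component. A digraph with no large strong component can be peeled into blocks, and the block sizes form a conditioned compound Poisson process, just as the component sizes do in~\cite{Sun}. We prove that large strong components of sizes $k_1,\dots,k_r$ act on this process only by multiplying the intensity of the jumps of size $j$ by
\[
1+\sum_{i=1}^r\big(1-(1-p)^{jk_i}\big).
\]

The variable $y$ in the definition of $V$ is the fugacity of the process, and $1/e$ is its critical value. If $\sum_i\Lambda(cx_i)<c-1$, then even at $y=1/e$ the bounded jumps cannot carry all the remaining vertices, and our lower bound puts the excess into a single macroscopic block. In $G(n,p)$ the condensate is the giant component. Here it contains no large strong component at all. Creating one more small giant is always cheaper than keeping such a condensate, and this is the reason for Theorem~\ref{thm:ldp}(c).

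\subsection*{Outline of the paper}
Section~\ref{sec:com} proves the representation and reduces the LDP to a statement about the compound Poisson process. Section~\ref{sec:tec} collects the estimates on this process. The one substantial result that we import, the enumeration of strongly connected digraphs~\cite{PGW}, is stated there. Section~\ref{sec:ldp} completes the proof of Theorem~\ref{thm:ldp}, and Section~\ref{sec:one} proves Theorems~\ref{thm:sharp} and~\ref{thm:cor}. Section~\ref{sec:dis} compares the results with the undirected case and records what is left open.

\subsection*{Notations}
Throughout,
\[
q=1-p=e^{-t},\qquad w=p/q=e^t-1,
\]
and $\sigma_k$ is the probability that $D(k,p)$ is strongly connected. We write ${\rm Out}(S)$ for the set of vertices reachable from $S$, including $S$, and ${\rm In}(S)$ for the set of vertices from which $S$ can be reached. The relation $f\lesssim g$ means $f=O(g)$, and $f\asymp g$ means $f\lesssim g\lesssim f$.

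\section{Conditional compound Poisson processes}\label{sec:com}

\subsection{The process of blocks}
Fix an integer $K\ge1$. A strong component is \emph{large} if it has more than $K$ vertices, and a digraph is \emph{small} if it has no large strong component. Let $\alpha_j$ be the probability that $D(j,p)$ is small and that ${\rm Out}(\{1\})=[j]$. Put
\[
\nu_j=\frac{\alpha_j\,q^{-\binom j2}}{j!}.
\]

\begin{defi}\label{def:cp}
Let $\bk=(k_1,\dots,k_r)$, $r\ge0$, be integers larger than $K$ with $m:=n-\sum_ik_i\ge0$, and let $z>0$. Set
\[
\pi_j=\nu_jz^j\Big(1+\sum_{i=1}^r(1-q^{jk_i})\Big)\quad(1\le j\le n),\qquad Z=\sum_{j=1}^n\pi_j .
\]
Let $X_1,X_2,\dots$ be independent with $\P(X_i=j)=\pi_j/Z$, and let $N$ be an independent Poisson variable with mean $Z$. Define
\begin{equation}\label{defH}
H_\bk=z^{-m}e^{Z}\,\P\Big(\sum_{i=1}^NX_i=m\Big)=z^{-m}\sum_{\sum_jjn_j=m}\ \prod_j\frac{\pi_j^{n_j}}{n_j!}.
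\end{equation}
\end{defi}
The last expression shows that $H_\bk$ does not depend on $z$. It is the coefficient of $z^m$ in the power series $e^Z$.

A list $(S_1,\dots,S_r)$ of \emph{all} the large strong components of a digraph is \emph{admissible} if there is no path from $S_i$ to $S_l$ for $i<l$. Let $E_\bk$ be the expected number of admissible lists in $D(n,p)$ with $|S_i|=k_i$ for all $i$.

\begin{prop}\label{prop:rep}
One has
\begin{equation}\label{rep}
E_\bk=n!\,q^{\binom n2}\,H_\bk\prod_{i=1}^r\frac{\sigma_{k_i}\,q^{-\binom{k_i}2}}{k_i!}.
\end{equation}
The probability that the sizes of the large strong components are $k_1,\dots,k_r$, in some order, lies between $E_\bk/r!$ and $r!\,E_\bk$.
\end{prop}

\begin{proof}
Let $P_\ell$ be the probability that $D(\ell,p)$ is small, with $P_0=1$. With the normalisation of Robinson~\cite{Rob}, consider the formal series
\[
\mathcal S(z)=\sum_{\ell\ge0}P_\ell\,q^{-\binom\ell2}\frac{z^\ell}{\ell!}.
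\]
As in Karp~\cite{Karp}, we condition on ${\rm Out}(\{1\})$. No arc leaves this set, so each strong component lies inside it or inside its complement. Therefore
\[
P_\ell=\sum_{j=1}^\ell\binom{\ell-1}{j-1}\alpha_j\,q^{j(\ell-j)}P_{\ell-j}.
\]
Since $\binom\ell2=\binom j2+\binom{\ell-j}2+j(\ell-j)$, this says that $z\mathcal S'=(\sum_jj\nu_jz^j)\mathcal S$. Hence $\mathcal S(z)=\exp(\sum_j\nu_jz^j)$.

Now add $k$ extra vertices, called seeds, each of which sends an arc to each ordinary vertex with probability $p$. Let $\rho^K_{k,j}$ be the probability that $j$ ordinary vertices induce a small digraph and are all reachable from the seeds. Conditioning on the set reached from the seeds gives
\[
P_\ell=\sum_{j=0}^\ell\binom\ell j\rho^K_{k,j}\,q^{(k+j)(\ell-j)}P_{\ell-j}.
\]
Thus $\mathcal R_k(z)=\sum_j\rho^K_{k,j}q^{-\binom j2}z^j/j!$ satisfies $\mathcal S(z)=\mathcal R_k(z)\mathcal S(q^kz)$, that is,
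\[
\mathcal R_k(z)=\exp\Big(\sum_j\nu_j(1-q^{jk})z^j\Big).
\]

Given an admissible list, let $O_i={\rm Out}(S_i)\setminus\big(S_i\cup\bigcup_{l<i}{\rm Out}(S_l)\big)$ for $i\le r$, and let $O_{r+1}$ consist of the vertices outside $\bigcup_i{\rm Out}(S_i)$. Then $O_1,S_1,\dots,O_r,S_r,O_{r+1}$ is an ordered partition of $[n]$, possibly with empty parts, such that
\begin{enumerate}
\item[(i)] each $S_i$ induces a strongly connected digraph;
\item[(ii)] each $O_i$ induces a small digraph, and for $i\le r$ all of $O_i$ is reachable from $S_i$ inside $S_i\cup O_i$;
\item[(iii)] no arc goes from a part to a later part.
\end{enumerate}
Conversely, take a partition with these properties and with $|S_i|=k_i$. By (iii) every strong component lies within one part, so $(S_1,\dots,S_r)$ is an admissible list. By (ii) and (iii) the sets $O_i$ are the ones defined from this list.

For a given partition, the conditions in (i), (ii) and (iii) involve disjoint sets of arcs. Condition (iii) forbids exactly one arc for each pair of vertices in different parts. Summing over partitions gives~\eqref{rep} with $[z^m]\,\mathcal S(z)\prod_i\mathcal R_{k_i}(z)$ in place of $H_\bk$, and this coefficient equals $H_\bk$.

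For the last assertion, note that~\eqref{rep} is symmetric in $k_1,\dots,k_r$, and that a digraph with $r$ large strong components has at least one and at most $r!$ admissible lists.
\end{proof}

\subsection{Large deviations of the conditioned process}
The following form of Theorem~\ref{thm:ldp}(a) is proved in Section~\ref{sec:ldp}. Since $J$ is symmetric in the coordinates, we also apply it to unordered vectors, completed by zeros.

\begin{theorem}\label{thm:E}
Suppose that $np\to c\in(0,\infty)$. Fix $\delta>0$ and $r\ge0$, and let $K=\lceil\delta n\rceil-1$. If $\bk$ is as in Definition~\ref{def:cp} and $\bk/n\to\bx$, then
\[
-J(\bx)\le\liminf_{n\to\infty}\frac1n\log E_\bk\le\limsup_{n\to\infty}\frac1n\log E_\bk\le-J(\bx)+c\delta .
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:ldp}(a)}
Fix $\bx\in\mathcal X$. For $\delta>0$ different from all the $x_i$, let $r$ be the number of coordinates larger than $\delta$, and let $\bx^\delta=(x_1,\dots,x_r,0,\dots)$.

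We first check that $J(\bx^\delta)\to J(\bx)$ as $\delta\to0$. For each $y$ we have $|\varphi(\kappa,y)|\lesssim\kappa$ on $[0,c]$, so $\Psi(\bx^\delta,y)\to\Psi(\bx,y)$. This gives $\limsup V(\bx^\delta)\le V(\bx)$. Since $T\le1$, we also have $\varphi(\kappa,y)\le C\kappa$ with $C$ independent of $y$. This gives $V(\bx)\le V(\bx^\delta)+Cc\sum_{i>r}x_i$, and the claim follows.

For $\eps>0$, smaller than $x_r-\delta$ if $r\ge1$, consider the open set
\[
O_{\delta,\eps}=\{\bx'\in\mathcal X:\ |x'_i-x_i|<\eps\text{ for }i\le r,\ x'_{r+1}<\delta\}.
\]
It contains $\bx$ and lies in the ball of radius $\max(\delta,\eps)$ around $\bx$. The event $(\mathcal C^n_i/n)_i\in O_{\delta,\eps}$ is a union of at most $n^r$ of the events in Proposition~\ref{prop:rep}. Taking $k_i=\lfloor x_in\rfloor$ in Theorem~\ref{thm:E} yields
\[
\liminf_{n\to\infty}\frac1n\log\P\big((\mathcal C^n_i/n)_i\in O_{\delta,\eps}\big)\ge-J(\bx^\delta).
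\]
For the upper bound, take the $\bk$ with the largest $E_\bk$ and pass to a subsequence along which $\bk/n$ converges. On vectors with $r$ coordinates, $V$ is an infimum of continuous functions and hence upper semicontinuous. Therefore
\[
\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n\log\P\big((\mathcal C^n_i/n)_i\in O_{\delta,\eps}\big)\le-J(\bx^\delta)+c\delta .
\]
Let $\delta\to0$. By Theorem~4.1.11 of Dembo and Zeitouni~\cite{DZ}, matching local bounds at every point imply that $J$ is lower semicontinuous and that the weak LDP holds. As $\mathcal X$ is compact, this is the full LDP.\qed

\section{Asymptotic behaviour of the process}\label{sec:tec}

\subsection{Basic estimates}
The following identities come from~\eqref{par} by direct computation:
\begin{gather}
\frac{\partial\log d}{\partial\log\lambda}=1-\gamma,\quad\frac{\partial\log\kappa}{\partial\log\lambda}=1+\gamma,\quad
\psi+\kappa=2\log(e^\lambda-1)-d,\quad\frac{\partial(\psi+\kappa)}{\partial\log\kappa}=d,\label{id1}\\
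T(de^{-d})=\gamma,\qquad T(de^{-d-\kappa})=\tau,\qquad T(e^{-1-\kappa})=e^{-\Lambda},\qquad2\gamma-\tau+\kappa=d.\label{id2}
\end{gather}
As $\kappa\to0$ we have $\lambda\sim\sqrt\kappa$, $1-\gamma\sim\frac12\sqrt\kappa$ and $1-\tau\sim\frac32\sqrt\kappa$. For bounded $\kappa$, each of $\lambda$, $\theta$, $d-1$, $1-\gamma$, $1-\tau$ and $\Lambda$ is of order $\sqrt\kappa$.

The function $\omega(\kappa)=\kappa\psi-\kappa\log\kappa+\kappa+\kappa^2/2$ vanishes at $0$, and by~\eqref{id1} its derivative is $-\log\tau-\kappa$. Since $yU'(y)=T(y)$ and $\log T(y)=\log y+T(y)$, it follows that
\begin{equation}\label{phi}
\varphi(\kappa,y)=\omega(\kappa)+\kappa\log y+U(y)-U(ye^{-\kappa}).
\end{equation}
Writing $\kappa_i=cx_i$ and $M=c-\sum_i\kappa_i$, we obtain
\begin{equation}\label{Psi}
\Psi(\bx,y)=\sum_i\omega(\kappa_i)+F(y)-M\log y,
\end{equation}
where
\[
F(y)=\sum_{j\ge1}F_jy^j,\qquad F_j=\frac{j^{j-2}}{j!}\Big(1+\sum_i(1-e^{-j\kappa_i})\Big).
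\]

The next lemma shows that blocks have nearly the weight of trees, even when their size is of order $n$. This is false for the connected components of $G(n,p)$. The classification of digraphs by their depth-first tree is taken from Gessel and Sagan~\cite{GeSa}.

\begin{lemma}\label{lem:nu}
There is an absolute constant $C$ such that, for all $j,K\ge1$,
\[
e^{-Ctj^{3/2}}\le\frac{j!\,\nu_j}{j^{j-2}w^{j-1}}\le e^{tKj}.
\]
\end{lemma}

\begin{proof}
Run depth-first search in $D(j,p)$ from vertex $1$: move to the smallest unvisited out-neighbour, and step back if there is none. Let $\mathfrak t$ be a tree on $[j]$ rooted at $1$. The search visits children in increasing order, so $\mathfrak t$ determines an order of visits. The search produces $\mathfrak t$ if and only if the arcs of $\mathfrak t$ are present and every other arc $(v,v')$ with $v$ earlier than $v'$ is absent, with one exception. The exception is that $(v,v')$ is unconstrained when $v'$ is a proper descendant of a child $v''$ of $v$ and $v'>v''$. If $i(\mathfrak t)$ is the number of exceptional pairs, the search thus produces $\mathfrak t$ with probability
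\[
w^{j-1}q^{\binom j2-i(\mathfrak t)} .
\]

Let $D(\mathfrak t)\ge i(\mathfrak t)$ be the number of pairs formed by a vertex and one of its proper ancestors. Given that the tree is $\mathfrak t$, the $D(\mathfrak t)$ arcs from a vertex back to an ancestor are present independently with probability $p$. If all are absent, the digraph is acyclic and hence small. If it is small, those that span a distance at least $K$ in $\mathfrak t$ are absent, and there are at least $D(\mathfrak t)-jK$ of them. Consequently
\[
\sum_{\mathfrak t}q^{D(\mathfrak t)}\le\frac{j!\,\nu_j}{w^{j-1}}\le\sum_{\mathfrak t}q^{D(\mathfrak t)-i(\mathfrak t)-jK}\le j^{j-2}e^{tKj}.
\]
The mean distance between two vertices of a uniform tree on $[j]$ is $O(\sqrt j)$, see~\cite{MM}. So the mean of $D(\mathfrak t)$ is $O(j^{3/2})$, and Jensen's inequality gives the lower bound.
\end{proof}

Let $g(k,\ell)$ be the number of strongly connected digraphs on $[k]$ with $\ell$ arcs and without loops or repeated arcs. We use the loop-free form of the theorem of P\'erez-Gim\'enez and Wormald~\cite{PGW}, rewritten in the notation~\eqref{par}. See also Pittel~\cite{Pit}.

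\begin{lemma}[\cite{PGW}]\label{lem:PGW}
If $\ell-k\to\infty$ and $\ell=O(k\log k)$, then
\[
g(k,\ell)\sim G(k,\ell):=\frac{(\ell-1)!}{2\pi}\,\frac{(e^\lambda-1)^{2k}}{\lambda^{2\ell}}\,Q(\lambda),\qquad Q(\lambda)=\frac{1-\gamma}{1-\tau}\,e^{-\lambda\theta-\lambda^2/2},
\]
where $\lambda$ is determined by $d=\ell/k$.
\end{lemma}

\begin{lemma}\label{lem:sigma}
If $\kappa=tk$ is bounded and $k\sqrt\kappa\to\infty$, then
\[
\sigma_k\sim\frac{(1-\gamma)^{3/2}}{(1+\gamma)^{1/2}(1-\tau)}\,e^{k\psi(\kappa)}.
\]
\end{lemma}

\begin{proof}
We have $\sigma_k=q^{k(k-1)}\sum_{\ell\ge k}g(k,\ell)w^\ell$. The terms with $\ell>Ck$ contribute at most the probability of having more than $Ck$ arcs, which is at most $(e\kappa/C)^{Ck}$. The claimed value of $\sigma_k$ is at least $(c_0\kappa)^k$ for some $c_0>0$. So these terms are negligible if $C$ is a large constant.

A strongly connected digraph with $k+r$ arcs is obtained from a cycle through vertex $1$ by adding $r$ ears. It is determined by the order in which the vertices appear, together with the two ends and the length of each ear. Hence $g(k,k+r)\le(k-1)!\,k^{3r}$. For fixed $r\ge1$ we have $\lambda\sim2r/k$, so $G(k,k+r)\asymp(k-1)!\,k^{3r}$. With Lemma~\ref{lem:PGW}, this shows that $g\lesssim G$ uniformly for $k<\ell\le Ck$. The term $\ell=k$ is $o(G(k,k+1)w^{k+1})$, because $k^3w\to\infty$.

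By Stirling's formula, with $d=\ell/k$,
\[
G(k,\ell)w^\ell\sim\frac{Q(\lambda)}{\sqrt{2\pi\ell}}\,e^{k\Phi(d)},\qquad\Phi(d)=d\log\frac{dkw}{e}+2\log(e^\lambda-1)-2d\log\lambda .
\]
The function $Q$ extends to a positive continuous function on $[0,\infty)$, and by~\eqref{id1}
\[
\Phi'(d)=\log\frac{kw}{\lambda\theta},\qquad\Phi''(d)=-\frac{1+\gamma}{d(1-\gamma)}<0 .
\]
The maximum is at $\lambda\theta=kw$. There $\ell-k\asymp k\sqrt\kappa$, while the Gaussian width in $\ell$ is $(k/|\Phi''|)^{1/2}\asymp(k\sqrt\kappa)^{1/2}$. The width tends to infinity and is $o(\ell-k)$. So within any bounded number of widths of the maximum, Lemma~\ref{lem:PGW} applies and $\Phi''$ is constant up to a factor $1+o(1)$. Concavity gives exponential decay further away. Thus
\[
\sum_{k\le\ell\le Ck}g(k,\ell)w^\ell\sim Q(\lambda)\sqrt{\frac{1-\gamma}{1+\gamma}}\;e^{k(\psi(kw)+kw)}.
\]
Finally $\log(kw/\kappa)=t/2+O(t^2)$, so by~\eqref{id1} the last exponent is $k(\psi(\kappa)+\kappa)+d\kappa/2+o(1)$. It remains to use $d\kappa=\lambda^2$, $\lambda\theta=\kappa$ and $q^{k(k-1)}=e^{-k\kappa+\kappa}$.
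\end{proof}

\subsection{The cost of the random summation}

\begin{prop}\label{prop:sum}
In the setting of Theorem~\ref{thm:E}, let $F$ and $M$ be as in~\eqref{Psi}, and let $W=\inf_{0<y\le1/e}(F(y)-M\log y)$. Then
\[
W\le\liminf_{n\to\infty}t\log(w^{-m}H_\bk)\le\limsup_{n\to\infty}t\log(w^{-m}H_\bk)\le W+c^2\delta .
\]
\end{prop}

\begin{proof}
Note that $tk_i\to\kappa_i$ and $tm\to M$. For the upper bound, take $z=ye^{-tK}/w$ and bound the probability in~\eqref{defH} by one. Lemma~\ref{lem:nu} gives $\limsup tZ\le F(y)$, and $\limsup t^2Km\le c^2\delta$. Now optimise over $y$.

For the lower bound, suppose first that $M=0$, so that $W=0$. Keeping only jumps of size one gives $H_\bk\ge1/m!\ge m^{-m}$, and $tm\log(wm)\to0$.

Let now $M>0$. Choose $y\le1/e$ with $\sum_jjF_jy^j=M$ if this is possible. Otherwise take $y=1/e$, in which case the sum is less than $M$. Put $z=y/w$ and fix an integer $L$. In~\eqref{defH} we keep a single configuration. It has $n_j=\lfloor F_jy^j/t\rfloor$ jumps of size $j$ for each $j\le L$, and one further jump of size $\ell=m-\sum_{j\le L}jn_j$. Here
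\[
t\ell\to M_L:=M-\sum_{j\le L}jF_jy^j>0 .
\]
By Lemma~\ref{lem:nu} and Stirling's formula, $t\log(\pi_j^{n_j}/n_j!)\ge F_jy^j-o(1)$ for $j\le L$. Since $t^2\ell^{3/2}\to0$, the same lemma gives $t\log\pi_\ell\ge M_L\log(ey)-o(1)$. Hence
\[
\liminf_{n\to\infty}t\log(w^{-m}H_\bk)\ge\sum_{j\le L}F_jy^j-M\log y+M_L\log(ey).
\]
Let $L\to\infty$. Either $M_L\to0$ or $\log(ey)=0$, so the right side tends to $F(y)-M\log y\ge W$.
\end{proof}

\subsection{The vertices attached to one component}
Let $\rho_{k,j}$ be the probability that $j$ ordinary vertices are all reachable from $k$ seeds, with no condition on the strong components. We use the balls-in-bins description of van der Hofstad and Spencer~\cite{HS}, combined with the reverse martingale from the classical proof of the ballot theorem.

\begin{lemma}\label{lem:reach}
Let $k,j\ge1$, $u=t(k+j)$ and $\beta=tj/(e^u-1)$. Then
\[
0\le1-\beta-\frac{\rho_{k,j}}{(1-e^{-u})^j}\le\frac uk\sqrt{\frac j\beta}.
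\]
\end{lemma}

\begin{proof}
Explore the out-neighbourhoods one vertex at a time, starting with the seeds. Give each ordinary vertex an independent geometric variable with parameter $p$, which is the step at which it is first hit if the exploration lasts that long. All $j$ vertices are reached if and only if all these variables are at most $k+j$ and, for $1\le\ell\le k+j$, the number $Y_\ell$ of those exceeding $k+j-\ell$ is less than $\ell$.

The first condition has probability $(1-e^{-u})^j$, and we work conditionally on it. Then $Y_\ell$ is binomial with parameters $j$ and $\Pi_\ell=(e^{t\ell}-1)/(e^u-1)$, and by convexity
\[
\beta\ell\le j\Pi_\ell\le\frac{j}{k+j}\,\ell .
\]
Let $\zeta\le j$ be the largest $\ell\ge1$ with $Y_\ell\ge\ell$, and $\zeta=0$ if there is none. We must estimate $\P(\zeta=0)$. If $\zeta\ge1$, then $Y_\zeta\le Y_{\zeta+1}\le\zeta$, so $Y_\zeta=\zeta$. If $\zeta=0$, then $Y_1=0$.

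As $\ell$ decreases from $k+j$ to $1$, the ratio $Y_\ell/(j\Pi_\ell)$ is a martingale started at $1$. Stopping it at $\max(\zeta,1)$ and multiplying by $\beta$ gives
\[
\beta=\E\Big[\frac{t\zeta}{e^{t\zeta}-1};\ \zeta\ge1\Big].
\]
Since $1-s/2\le s/(e^s-1)\le1$, we get $0\le1-\beta-\P(\zeta=0)\le t\,\E\zeta/2$.

On $\{\zeta\ge\ell\}$ the martingale is at least $1+k/(k+j)$ at some index not less than $\ell$. Its variance at index $\ell$ is at most $1/(\beta\ell)$. By Kolmogorov's maximal inequality, $\P(\zeta\ge\ell)\le R/\ell$ with $R=(k+j)^2/(\beta k^2)$. Taking $\ell=\lceil\sqrt{jR}\,\rceil$ gives $\E\zeta\le\ell-1+jR/\ell\le2\sqrt{jR}$, and the lemma follows.
\end{proof}

\section{Proofs in the large deviation regime}\label{sec:ldp}

\subsection{On the sequence of strong components}
\begin{proof}[Proof of Theorem~\ref{thm:E}]
Stirling's formula and Lemma~\ref{lem:sigma} give
\[
t\log\Big(n!\,w^nq^{\binom n2}\Big)\to c\log c-c-\frac{c^2}2,\qquad
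t\log\frac{\sigma_{k_i}\,q^{-\binom{k_i}2}}{k_i!\,w^{k_i}}\to\omega(\kappa_i).
\]
By~\eqref{rep}, $E_\bk$ is the product of these $r+1$ quantities and of $w^{-m}H_\bk$. By~\eqref{Psi}, $\sum_i\omega(\kappa_i)+W=V(\bx)$. Apply Proposition~\ref{prop:sum} and divide by $nt\to c$.
\end{proof}

\subsection{On the largest strong component}

\begin{lemma}\label{lem:var}
Let $\bx\in\mathcal X$, and let $\mathcal I$ be a nonempty set of indices with $x_i>0$ for $i\in\mathcal I$. Suppose that no small change of one or two coordinates indexed by $\mathcal I$ that keeps $\sum_ix_i\le1$ increases $V$. Then $\mathcal I$ has a single element $l$, and $\Psi(\bx,\cdot)$ attains its minimum at $y_0=de^{-d}<1/e$, where $d=d(\kappa_l)$.
\end{lemma}

\begin{proof}
We use~\eqref{Psi}. Let $l\in\mathcal I$. If $M=0$, then $V(\bx)=\sum_i\omega(\kappa_i)$. Since $\omega$ is Lipschitz on $[0,c]$ and $F(y)\ge y$, lowering $\kappa_l$ by $\eps$ changes $V$ by at least
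\[
\inf_{y>0}(y-\eps\log y)-O(\eps)=\eps\log(1/\eps)-O(\eps),
\]
which is positive for small $\eps$. Hence $M>0$.

Then $\Psi(\bx,y)$ is strictly convex in $\log y$ and tends to infinity as $y\to0$, locally uniformly in $\kappa_l$. It has a unique minimiser $y_0\in(0,1/e]$. By the envelope theorem, $V$ is differentiable in $\kappa_l$ with derivative $\partial_\kappa\varphi(\kappa_l,y_0)$, and this must vanish. By~\eqref{id2},
\begin{equation}\label{dphi}
\partial_\kappa\varphi(\kappa,y)=\log T(ye^{-\kappa})-\log T(de^{-d}e^{-\kappa}),\qquad d=d(\kappa).
\end{equation}
So $y_0=de^{-d}$ at $\kappa=\kappa_l$. The map $\kappa\mapsto de^{-d}$ has a strictly negative derivative. It follows that all the $\kappa_l$ with $l\in\mathcal I$ have a common value $\kappa$, and that $\partial_\kappa^2\varphi(\kappa,y_0)>0$.

Suppose that $\mathcal I$ has two elements, and replace the corresponding values by $\kappa+\eps$ and $\kappa-\eps$. This adds $\varphi(\kappa+\eps,y)+\varphi(\kappa-\eps,y)-2\varphi(\kappa,y)$ to $\Psi$. On a fixed neighbourhood of $y_0$, this increment is at least a positive multiple of $\eps^2$. Outside that neighbourhood it is $O(\eps)$ uniformly in $y$, by~\eqref{phi}, while $\Psi(\bx,y)-V(\bx)$ is bounded away from zero. So $V$ increases for small $\eps$, a contradiction.
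\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}(b) and (c)]
By the contraction principle, $\Cmax/n$ satisfies the LDP with rate $I(x)=\min\{J(\bx):x_1=x\}$. Apply Lemma~\ref{lem:var} to a minimiser, with $\mathcal I=\{i:0<x_i<x\}$. It shows that $\mathcal I$ has at most one element, which is the formula in (b).

For a vector with finitely many nonzero coordinates, \eqref{phi} gives
\begin{equation}\label{dy}
y\,\partial_y\Psi(\bx,y)=T(y)-c+\sum_i\big(\kappa_i+T(y)-T(ye^{-\kappa_i})\big).
\end{equation}
Suppose that $J(\bx)=0$, so that $\bx$ maximises $V$ on $\mathcal X$. If $\bx\ne\mathbf0$, Lemma~\ref{lem:var} shows that $\bx$ has a single nonzero coordinate and that~\eqref{dy} vanishes at $y=de^{-d}$. By~\eqref{id2} this means $c=2\gamma-\tau+\kappa=d$. Hence $c>1$ and $x_1=\theta_c^2$. If $\bx=\mathbf0$, then $c\le1$, because $J(\mathbf0)=\frac{c^2-1}{2c}-\log c>0$ for $c>1$. This proves (b).

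At $y=1/e$, the right side of~\eqref{dy} equals $\sum_i\Lambda(\kappa_i)-(c-1)$. Suppose that it is negative for a minimiser of $J$ on $\{x_1=x\}$. Then $V(\bx)=\Psi(\bx,1/e)$ by convexity, and $\sum_ix_i<1$ because $\kappa\le\Lambda(\kappa)$. Add a coordinate $x'<x$, so small that the expression stays negative. This increases $V$ by $\varphi(cx',1/e)$, which is positive by~\eqref{dphi}, a contradiction. So $\sum_i\Lambda(cx_i)\ge c-1$. As $\Lambda$ is increasing, (c) follows.
\end{proof}

\section{Proofs in the one-giant regime}\label{sec:one}
In this section $c\in[\delta,1/\delta]$, $x>0$, $(1+\delta)x_*\le x\le1-\delta$ and $\kappa=cx$. Implicit constants depend only on $\delta$.

\subsection{On the saddle point}
For $u\in[\kappa,c]$ set
\[
v=u-\kappa,\qquad A(u)=c-u,\qquad B(u)=\frac{v}{1-e^{-u}},\qquad\beta(u)=\frac{v}{e^u-1}=B(u)-v,
\]
\[
f(u)=c\log c-\kappa\log\kappa-v\log B-A\log A-uA-\kappa v .
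\]
Differentiation gives
\begin{equation}\label{df}
f'=\log\frac AB-(A-B),\qquad-f''=\frac{1-A}{A}+\frac{(1-B)(1-\beta)}{v},\qquad B'=\frac{1-\beta}{1-e^{-u}}.
\end{equation}
Since $B=u/(1-e^{-u})-\kappa/(1-e^{-u})$ and the first term increases, we also have
\begin{equation}\label{dB}
B'(u)\ge\kappa e^{-c}/u^2 .
\end{equation}
So $A-B$ decreases strictly from a positive to a negative value, and $u_0$ is its only zero. With $v_0=u_0-\kappa$, we have $A(u_0)=B(u_0)=a$, $\beta(u_0)=b$ and
\begin{equation}\label{ab}
v_0=a-b,\qquad2a-b=c-\kappa,\qquad\kappa=\int_b^a\frac{1-s}{s}\,ds,\qquad f(u_0)+\kappa\psi=-cI_1(x).
\end{equation}
Put $\eta=\Lambda(\kappa)+1-c$ and $h(s)=s-1-\log s$.

\begin{lemma}\label{lem:saddle}
The following estimates hold.
\begin{enumerate}
\item[(a)] $a\asymp b\asymp1$, \ $\eta\asymp1-a\asymp1-b\asymp\Delta\asymp\sqrt\kappa+|c-1|$, \ and \ $v_0\asymp u_0\asymp\kappa/\eta\lesssim\eta$.
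\item[(b)] For all $u\in[\kappa,c]$,
\[
f(u)\le f(u_0)-\tfrac12e^{-c}\eta\kappa\,h(u/u_0),\qquad1-\beta(u)\lesssim\eta\,e^{h(u/u_0)}.
\]
\item[(c)] If $u=u_0+o(v_0)$, then $1-A(u)\sim1-a$, $1-\beta(u)\sim1-b$ and
\[
-f''(u)\sim-f''(u_0)=\frac{(1-a)\Delta}{av_0}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The ratio $\kappa/\Lambda^2=\int_0^1(1-s)e^{-\Lambda s}ds$ is decreasing, and $\Lambda(cx_*)=(c-1)^+$. Hence $(c-1)^+\le\Lambda(\kappa)/\sqrt{1+\delta}$, which gives $\eta\asymp\sqrt\kappa+|c-1|$.

For every $u$ we have $\beta<1$ and $\beta e^{-\beta}=Be^{-B}e^{-\kappa}\le e^{-1-\kappa}$. So $\beta\le e^{-\Lambda}$ by~\eqref{id2}, and
\begin{equation}\label{AB}
A+B=c-\kappa+\beta\le2-\eta .
\end{equation}
In particular $1-a\ge\eta/2$. The integral in~\eqref{ab} is then at least $v_0^2/2$, so $v_0\le\sqrt{2\kappa}$ and
\[
1-a\le1-b=1-c+\kappa+2v_0\lesssim\eta .
\]
Next, $a\ge(c-\kappa)/2$ and $b\ge ae^{-c}$ are bounded below. The same integral now gives $\kappa\asymp v_0\eta$. The remaining claims follow from $\kappa\lesssim\eta^2\lesssim1$, $u_0=\kappa+v_0$ and $\Delta=v_0+a(1-b)$.

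(b) The logarithmic mean of $A$ and $B$ is at most their arithmetic mean. By~\eqref{df} and~\eqref{AB}, $f'$ therefore has the sign of $A-B$, and $|f'|\ge\frac\eta2|A-B|$. By~\eqref{dB},
\[
|A-B|\ge|B(u)-B(u_0)|\ge\kappa e^{-c}\,|1/u_0-1/u| .
\]
Integrating from $u_0$ to $u$ gives the first bound. For the second, $\beta\ge(1-\kappa/u)(1-u/2)$, so by (a)
\[
1-\beta\le\frac\kappa u+\frac u2\lesssim\eta\Big(\frac{u_0}u+\frac u{u_0}\Big)\lesssim\eta\,e^{h(u/u_0)}.
\]

(c) For $u\asymp u_0$ we have $B'\lesssim\eta/u_0$, by~\eqref{df} and (b). So $A$, $B$ and $\beta=B-v$ all move by $o(\eta)$ when $u$ moves by $o(v_0)$. The claim follows from (a) and~\eqref{df}.
\end{proof}

\subsection{On the sharp asymptotics}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Here $c=tn$ and $\kappa=tk$. Put $m=n-k$. The assumption $k\gg n^{1/3}$ gives $k\eta\gtrsim k\sqrt\kappa\to\infty$.

\emph{Step 1: the first moment.} Let $\mathcal A$ be the event that $S=[k]$ is a strong component. We decompose it according to $O={\rm Out}(S)\setminus S$, as in Proposition~\ref{prop:rep} but with no smallness condition. This gives
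\begin{equation}\label{first}
\binom nk\P(\mathcal A)=\sigma_k\sum_{j=0}^mW_j,\qquad W_j=\frac{n!}{k!\,j!\,(m-j)!}\,\rho_{k,j}\,q^{kj+(k+j)(m-j)},
\end{equation}
where the term $j$ corresponds to $|O|=j$. We associate with $j$ the point $u=t(k+j)$, so that $v=tj$ and $A=t(m-j)$. Set $j_0=v_0/t$ and $\varsigma=(t|f''(u_0)|)^{-1/2}$. By Lemma~\ref{lem:saddle},
\[
j_0\asymp\frac k\eta,\qquad\varsigma\asymp\frac{\sqrt{j_0}}{\eta}\asymp\frac{j_0}{\sqrt{k\eta}},\qquad j_0\le m-j_0=\frac at\asymp n .
\]
In particular $1\ll\varsigma\ll j_0$.

\emph{Step 2: the central terms.} If $j=j_0+o(j_0)$, the error in Lemma~\ref{lem:reach} is of order $u_0/\sqrt{k\eta}=o(\eta)$. Hence $\rho_{k,j}\sim(1-b)(1-e^{-u})^j$. Stirling's formula and Lemma~\ref{lem:saddle}(c) then give, for $j-j_0=O(\varsigma)$,
\[
W_j\sim W^*\exp\Big(-\frac{(j-j_0)^2}{2\varsigma^2}\Big),\qquad W^*=\frac{1-b}{2\pi}\sqrt{\frac{n}{kj_0(m-j_0)}}\;e^{f(u_0)/t}.
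\]

\emph{Step 3: the other terms.} We use $i!\asymp\sqrt{i+1}\,(i/e)^i$, the bound $\rho_{k,j}\le(1-\beta(u))(1-e^{-u})^j$ and Lemma~\ref{lem:saddle}(b). For some $c_0>0$, all large $n$ and all $0\le j\le m$, they give
\[
W_j\lesssim W^*\chi_j\,e^{-c_0k\eta\,h(u/u_0)},\qquad\chi_j=\sqrt{\frac{j_0}{j+1}}+\sqrt{\frac{j_0}{m-j+1}} .
\]
If $|j-j_0|\le j_0/2$, then $\chi_j\lesssim1$ and $k\eta\,h(u/u_0)\gtrsim(j-j_0)^2/\varsigma^2$. So dominated convergence applies on this range. For $i\ge1$, on the range $ij_0/2<|j-j_0|\le(i+1)j_0/2$ we have $h(u/u_0)\gtrsim i$, and the $\chi_j$ sum to $O(j_0)$. All these ranges together contribute $O(W^*j_0e^{-c_1k\eta})=o(W^*\varsigma)$, for some $c_1>0$. Therefore
\[
\sum_jW_j\sim\sqrt{2\pi}\,\varsigma\,W^*=(1-b)\sqrt{\frac{c}{2\pi k(1-a)\Delta}}\;e^{f(u_0)/t}.
\]
By Lemma~\ref{lem:sigma} and~\eqref{ab}, the quantity~\eqref{first} has the asymptotics stated in the theorem. We have also shown that, given $\mathcal A$, the ratio $|O|/j_0$ tends to $1$ in probability.

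\emph{Step 4: no other component competes.} Given $\mathcal A$ and $O$, the vertices outside ${\rm Out}(S)$ induce an unconditioned copy of $D(m-|O|,p)$. If $|O|=j_0+o(j_0)$, then $(m-|O|)p\le A\le1-(1-a)/2$ for large $n$. The expected number of vertices on cycles of this copy is then at most $\sum_{\ell\ge2}A^\ell\lesssim1/\eta=o(k)$. So, with conditional probability $1-o(1)$ given $\mathcal A$, no strong component of size at least $k$ lies outside ${\rm Out}(S)$.

Reversing all arcs preserves the law of $D(n,p)$ and the event $\mathcal A$, so the same holds for ${\rm In}(S)$. Every strong component other than $S$ lies outside one of these two sets. Thus the event $\mathcal A'\subset\mathcal A$ that all other strong components have fewer than $k$ vertices satisfies $\P(\mathcal A')\sim\P(\mathcal A)$. The theorem follows from
\[
\binom nk\P(\mathcal A')\le\P(\Cmax=k)\le\binom nk\P(\mathcal A).\qedhere
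\]
\end{proof}

\subsection{On fluctuations and the critical window}
Since $f'(u_0)=0$, we may differentiate the last identity of~\eqref{ab} in $\kappa$ with $u$ held fixed. Using $\omega'=-\log\tau-\kappa$, we get
\begin{equation}\label{dI}
I_1'(x)=\log(\tau/b).
\end{equation}
The second and third identities of~\eqref{ab} give
\begin{equation}\label{dab}
\frac{\partial b}{\partial\kappa}=-\frac{b(1+a)}{\Delta},\qquad\frac{\partial a}{\partial\kappa}=\frac12\Big(\frac{\partial b}{\partial\kappa}-1\Big).
\end{equation}
Together with~\eqref{id1}, this yields
\begin{equation}\label{ddI}
I_1''(x)=\frac{c(1+a)}{\Delta}-\frac{c\,\big(2-(1-\gamma)/\lambda\big)}{\theta(1+\gamma)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cor}]
Replacing $np$ by $-n\log(1-p)$ changes $c$ by $O(1/n)$. In (a) and (b) it changes $\theta_c^2n$ by $O(1)$ and $s_c$ by a factor $1+o(1)$. We may therefore assume that $p=1-e^{-c/n}$, with $c$ convergent in (b).

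(a) At $x=\theta_c^2$ one checks that $u_0=c\theta_c$, $a=\gamma_c$, $b=\tau_c$ and $I_1=I_1'=0$. Moreover $I_1''=1/s_c^2$ there. Indeed, after clearing denominators in~\eqref{ddI}, this is the identity
\[
(1+\gamma_c-E)^2-(2\gamma_c-E)(2-E)=(1-\gamma_c)^2,\qquad E=(1-\theta_c)(1+\gamma_c).
\]
At the same point, the prefactor in Theorem~\ref{thm:sharp} equals $(2\pi s_c^2n)^{-1/2}$.

We check that Theorem~\ref{thm:sharp} applies near $\theta_c^2$. For $\kappa=c\theta_c^2$, the function $2T(y)-T(ye^{-\kappa})+\kappa$ is strictly increasing in $y$, since its coefficients are positive. By~\eqref{id2} it equals $c$ at $y=ce^{-c}$ and $1+\Lambda(\kappa)$ at $y=1/e$. Hence $\Lambda(\kappa)>c-1$, that is, $\theta_c^2>x_*$. As $\theta_c^2/x_*\to8$ when $c\downarrow1$, this ratio stays bounded away from $1$ for bounded $c$.

Put $\eps=c-1$, so that $\theta_c^2\asymp\eps^2$ and $s_c^2\asymp\eps$. The assumption on $\xi$ says that $x=k/n\sim\theta_c^2$, and then $k\gg n^{1/3}$. Between $\theta_c^2$ and $x$ we have $\eta\asymp\eps$, and $\kappa$ moves by $o(\eps^2)$. By~\eqref{dab}, $a$ and $b$ move by $o(\eps)$. So the prefactor and both terms of~\eqref{ddI} change by factors $1+o(1)$. These two terms are $O(1/\eps)$, while their difference at $\theta_c^2$ is $1/s_c^2\asymp1/\eps$. Thus $I_1''\sim1/s_c^2$ on the whole interval, and $nI_1(x)=(1+o(1))\xi^2/2$. This proves (a).

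(b) The lower bound for open sets follows by summing (a) over an interval of $k$. For the upper bound, fix $\eps'\in(0,1)$. On a small fixed neighbourhood of $\theta_c^2$, Theorem~\ref{thm:sharp} holds uniformly and gives
\[
\P(\Cmax=k)\lesssim n^{-1/2}\exp\Big(-(1-\eps')\frac{(k-\theta_c^2n)^2}{2s_c^2n}\Big).
\]
By Theorem~\ref{thm:ldp}(b), the complement of this neighbourhood has probability exponentially small in $n$, which is negligible at speed $r_n^2$. Sum over $k$ and let $\eps'\to0$.

(c) Suppose that $x\to0$ and $|c-1|=o(\sqrt x)$. By~\eqref{ab}, $1-a=v_0+o(\sqrt x)$ and $1-b=2v_0+o(\sqrt x)$. The integral in~\eqref{ab} then gives $x\sim\frac32v_0^2$. By~\eqref{dI},
\[
I_1'(x)\sim\Big(\sqrt{8/3}-\tfrac32\Big)\sqrt x .
\]
For all $x\in(\theta_c^2,1/2]$, Lemma~\ref{lem:saddle}(a) gives $|I_1'(x)|\lesssim\sqrt x+|c-1|$. Moreover $I_1(x)\to0$ as $x\downarrow\theta_c^2$, also when $c\le1$, and $\theta_c^2=O(n^{-2/3})$. Integrating from $\theta_c^2$, we obtain
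\[
nI_1(k/n)\sim\Big(\sqrt{32/27}-1\Big)\big(kn^{-1/3}\big)^{3/2}\qquad\text{whenever }n^{1/3}\ll k\ll n .
\]
Hence for each $\eps'>0$ there is $\delta'>0$ such that, for large $n$, the two sides agree within a factor $1\pm\eps'$ for all $r_nn^{1/3}\le k\le\delta'n$. On this range the prefactor in Theorem~\ref{thm:sharp} is of order $(kn)^{-1/4}=n^{-1/3}(kn^{-1/3})^{-1/4}$. The event $\{\Cmax>\delta'n\}$ is exponentially unlikely in $n$ by Theorem~\ref{thm:ldp}(b), and $r_n^{3/2}=o(n)$. Summing over $k$ and letting $\eps'\to0$ proves (c).
\end{proof}

\section{Discussion: the directed and undirected lower tails}\label{sec:dis}

\subsection{Comparison with $G(n,p)$}
The formula for $I$ has the same shape as O'Connell's rate function~\cite{OC}: several giants take the largest permitted size, and at most one is smaller. In $G(n,p)$ a giant of density $x$ removes only its own vertices from the rest of the graph, and so lowers the mean degree of the rest by $cx$. In~\eqref{dy} at $y=1/e$, the corresponding amount is $\Lambda(cx)$, which behaves like $\sqrt{2cx}$ for small $x$. The difference comes from the blocks attached to the component.

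\subsection{What remains open}
For $x\le x_*$ we have determined only the exponential order of the probabilities, and only when $np$ tends to a limit larger than one. The representation~\eqref{rep} is exact in this range too, but a prefactor would require finer information on macroscopic blocks than Lemma~\ref{lem:nu} provides. Likewise, when $c\to1$ we obtain moderate deviations only in the local form of Theorem~\ref{thm:cor}(a).

\end{document}
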